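\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\DeclareMathOperator\cs{cs}
\DeclareMathOperator\ks{ks}
\DeclareMathOperator\PD{PD}
\DeclareMathOperator\pt{pt}
\DeclareMathOperator\Int{int}

\title[Stable realisation of the Casson-Sullivan invariant]{A short proof of the stable realisation of the Casson-Sullivan invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
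\subjclass[2020]{57K40, 57R10}
\keywords{4-manifolds, smoothing theory, $h$-cobordisms, Milnor fibration}

\begin{document}

\begin{abstract}
We give a short proof of Galvin's theorem that, once two homeomorphic, orientable, smooth $4$-manifolds have each been stabilised by one copy of $S^2\times S^2$, every value of the Casson-Sullivan invariant is attained by a homeomorphism between them. The basic homeomorphism is read off from an $h$-cobordism, which we obtain by removing two $2$-spheres from a bundle over the circle built out of the Milnor fibration of $x^2+y^3+z^5$. The argument needs no surgery obstruction groups, no classification of homeomorphisms and no matrix computations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Suppose that a homeomorphism $f\colon X\to X'$ of compact, smooth $4$-manifolds is a diffeomorphism on the boundary. Its mapping cylinder then has smooth boundary, and the obstruction to smoothing the rest of the cylinder gives the Casson-Sullivan invariant $\cs(f)\in H^3(X,\partial X;\Z/2)$. This class decides whether $f$ is stably pseudo-isotopic to a diffeomorphism \cite[\S 8.6]{FQ}. We give a new proof of the main theorem of \cite{Gal}.

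\begin{thm}[{Galvin \cite[Theorem 1.1]{Gal}}]\label{thm:main}
Suppose that $X_0$ and $X_0'$ are homeomorphic $4$-manifolds, both compact, connected, smooth and orientable, and that $X\cong X_0\#(S^2\times S^2)$ and $X'\cong X_0'\#(S^2\times S^2)$. Then every class $\eta\in H^3(X,\partial X;\Z/2)$ equals $\cs(f)$ for some homeomorphism $f\colon X\to X'$.
\end{thm}

The theorem reduces quickly to finding one $h$-cobordism from $(S^1\times D^3)\#(S^2\times S^2)$ to itself with non-zero Kirby-Siebenmann invariant. To find it we start from a bundle over $S^1$ whose fibre is the punctured $E_8$-manifold, viewed as a cobordism from $S^1\times D^3$ to itself. This has the right Kirby-Siebenmann invariant, and it fails to be an $h$-cobordism only because of the second homology of the fibre. The point of our proof is that, for a good choice of monodromy, this homology is a \emph{cyclic} $\Z[t^{\pm1}]$-module. It can then be removed by subtracting a single handle at each end, which stabilises each end exactly once. The monodromy of the singularity $x^2+y^3+z^5$ is such a choice, because $2$, $3$ and $5$ are pairwise coprime.

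\begin{rmk}
As in \cite[Theorem 3.2]{Gal}, the map $f$ is obtained by changing a given homeomorphism only near a circle and on one $S^2\times S^2$ summand. In particular, the boundary map is unchanged.
\end{rmk}

\subsection{Background}

\subsubsection{The earlier proof}
Galvin also deduces Theorem~\ref{thm:main} by inserting one basic example along a circle, and we take this plan from him. His example is a homeomorphism of $(S^1\times S^3)\#(S^2\times S^2)$ which goes back to Cappell-Shaneson, Lee and Wang (see \cite[\S1.2]{Gal}). It starts from an unpublished computation of Lee, written up in \cite{GalLee}, which represents a generator of $L_5(\Z[\Z])$ by a $2\times2$ matrix. The classification of Stong-Wang \cite{SW} turns the matrix into a homeomorphism. Its invariant is found by computing a surgery obstruction using \cite{CS71}, cancelling this against $S^1\times E_8$ using Shaneson splitting, surgering to an $s$-cobordism, and applying the $s$-cobordism theorem and then \cite{SW} again. Inserting the example requires uniqueness of topological normal bundles, a separate treatment of the Gluck twist, and a formula for connected-sums along circles \cite[\S2.5]{Gal}. We know of no other proof; the recent applications \cite{GOP,KP} quote this one. The related example of Scharlemann \cite{Sch76} is a homotopy equivalence, whose source was identified by Akbulut through a long handle calculation \cite{Akb}.

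Of these ingredients we keep the $E_8$-manifold and the $s$-cobordism theorem for the group $\Z$. The others are replaced by the classical description of one Milnor fibration, general position and duality. No result of \cite{Gal} is used.

\subsubsection{Sources of the construction}
Handle subtraction is a standard operation \cite[Chapter 1]{Wall}. It is also an old idea to split a $5$-manifold into two handlebodies separated by an $h$-cobordism; see for instance \cite{Law}. The use of the Poincar\'e sphere times a circle to produce non-smoothable $5$-manifolds is due to Kirby and Siebenmann (see \cite{KS,Sch76}). Our bundle is the exterior of a non-smoothable $3$-knot in $S^5$, of the kind studied in \cite{CS73,Sch78}, although we will not need this. What we add is the observation that its cyclic homology yields the required homeomorphism directly. This may be seen as a geometric counterpart of Lee's computation.

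\subsection{Outline}
Section~\ref{sec:invariant} recalls the invariant and its behaviour under gluing. In Section~\ref{sec:realisation} we reduce Theorem~\ref{thm:main} to the basic example and then construct that example.

\subsection{Notation}
Between manifolds, $\cong$ means diffeomorphic. We write $I=[0,1]$, $\PD$ for Poincar\'e duality, and $\nu$ for an open tubular neighbourhood. Corners are smoothed without comment. Throughout,
\[
B:=S^1\times D^3,\qquad P:=B\#(S^2\times S^2),\qquad \Lambda:=\Z[t^{\pm1}].
\]
When the fundamental group is $\Z$, homology with $\Lambda$-coefficients is the homology of the universal cover. For a $\Lambda$-module $A$, the graded module $A[k]$ is $A$ in degree $k$ and zero in all other degrees.

\section{The Casson-Sullivan invariant}\label{sec:invariant}

\subsection{Definition}

Let $C$ be a compact topological manifold of dimension $4$ or $5$ with a smooth structure on $\partial C$. Over $\partial C$, this structure lifts the stable tangent microbundle $C\to \mathrm{BTOP}$ to $\mathrm{BO}$. The obstruction to extending the lift over $C$ is the Kirby-Siebenmann invariant $\ks(C,\partial C)\in H^4(C,\partial C;\Z/2)$ \cite[Essay IV, \S10]{KS}. It is preserved by homeomorphisms which are diffeomorphisms on the boundary, and it vanishes if the smooth structure extends over $C$. When $\dim C=5$ we work with the dual class
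\[
\kappa(C):=\PD\ks(C,\partial C)\in H_1(C;\Z/2).
\]

\begin{dfn}\label{dfn:cs}
Let $f\colon X\to X'$ be a homeomorphism of compact, smooth $4$-manifolds which is a diffeomorphism on the boundary. The mapping cylinder $M_f=(X\times I)\cup_f X'$ has smooth boundary $X\cup(\partial X\times I)\cup X'$. Using the inclusion of $X\times\{0\}$ to identify homology groups, set
\[
\kappa(f):=\kappa(M_f)\in H_1(X;\Z/2).
\]
The \emph{Casson-Sullivan invariant} of $f$ is $\cs(f):=\PD^{-1}\kappa(f)\in H^3(X,\partial X;\Z/2)$.
\end{dfn}

This agrees with the definition in \cite[\S2.2]{Gal}. Indeed, the suspension isomorphism used there is the cross product with the generator of $H^1(I,\partial I;\Z/2)$, which is dual to the inclusion of $X\times\{0\}$.

\subsection{Properties}

We need only the following standard additivity (compare \cite[\S2]{KP}).

\begin{lem}\label{lem:gluing}
Let $C_1$ and $C_2$ be compact topological $5$-manifolds with smooth boundaries. Form $C=C_1\cup C_2$ using a diffeomorphism between compact, smooth, codimension zero submanifolds of $\partial C_1$ and $\partial C_2$. Then $\kappa(C)$ is the sum of the images of $\kappa(C_1)$ and $\kappa(C_2)$.
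\end{lem}

\begin{proof}
We use $\Z/2$-coefficients. Collars give a smooth structure near $K:=\partial C_1\cup\partial C_2$, and hence a lift to $\mathrm{BO}$ over $K$. The obstruction to extending this lift lies in
\[
H^4(C,K)\cong H^4(C_1,\partial C_1)\oplus H^4(C_2,\partial C_2).
\]
By naturality of obstruction classes, its components are the classes $\ks(C_j,\partial C_j)$, and the map $H^4(C,K)\to H^4(C,\partial C)$ sends it to $\ks(C,\partial C)$. Duality identifies this map with the one induced on $H_1$ by the inclusion $\Int C_1\sqcup\Int C_2\subset\Int C$.
\end{proof}

\begin{cor}\label{cor:properties}
\leavevmode
\begin{enumerate}[(i)]
\item For $f\colon X\to X'$ and $f'\colon X'\to X''$ as in Definition~\ref{dfn:cs}, we have $\kappa(f'\circ f)=\kappa(f)+f_*^{-1}\kappa(f')$.
\item Suppose that $P$ is smoothly embedded in $\Int X$. Let $h\colon P\to P$ be a homeomorphism fixing $\partial P$ pointwise, and let $\widehat h\colon X\to X$ be its extension by the identity. Then $\kappa(\widehat h)$ is the image of $\kappa(h)$.
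\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:gluing} to $M_{f'\circ f}=M_f\cup_{X'}M_{f'}$ and to $M_{\widehat h}=M_h\cup\big((X\sm\Int P)\times I\big)$. In the first case the inclusion $X'\subset M_f$ induces $f_*^{-1}$. In the second case the product piece is smooth.
\end{proof}

\section{Stable realisation}\label{sec:realisation}

The basic example is the following.

\begin{prop}\label{prop:model}
There is a homeomorphism $h\colon P\to P$, fixing $\partial P$ pointwise, such that $\kappa(h)$ is the generator of $H_1(P;\Z/2)\cong\Z/2$.
\end{prop}

We first deduce the theorem from it. The proposition itself is proved in Section~\ref{sbs:proof}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:model}]
The connected-sum of connected, oriented topological $4$-manifolds is well-defined, by the annulus theorem \cite{Qui}, and $S^2\times S^2$ has an orientation-reversing diffeomorphism. So there is a homeomorphism $g\colon X\to X'$. Homeomorphisms of closed $3$-manifolds are isotopic to diffeomorphisms \cite{Cerf,Hat}, so after a change in a collar $g$ is a diffeomorphism on the boundary. Set
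\[
a:=g_*\big(\PD\eta-\kappa(g)\big)\in H_1(X';\Z/2)\cong H_1(X_0';\Z/2).
\]
Since $X_0'$ is connected, $a$ is represented by a smoothly embedded circle in $\Int X_0'$. Since $X_0'$ is orientable, a closed tubular neighbourhood of this circle is a copy of $B$. After an isotopy, its interior contains the ball used to form the connected-sum. We obtain a smooth embedding $P\subset\Int X'$ taking the generator of $H_1(P;\Z/2)$ to $a$. Extend $h$ by the identity to $\widehat h\colon X'\to X'$ and let $f:=\widehat h\circ g$. Corollary~\ref{cor:properties} gives
\[
\kappa(f)=\kappa(g)+g_*^{-1}(a)=\PD\eta,
\]
that is, $\cs(f)=\eta$.
\end{proof}

\subsection{A bundle over the circle}\label{sbs:bundle}

From now on a \emph{cobordism} is a compact topological $5$-manifold $C$ with a decomposition $\partial C=\partial_0C\cup(\partial B\times I)\cup\partial_1C$, where the \emph{end} $\partial_iC$ has boundary $\partial B\times\{i\}$. It is an $h$-cobordism if the inclusions of both ends are homotopy equivalences.

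The construction uses two classical theorems. In the first, $\widetilde H_0(\Z/n)$ is the reduced homology of the discrete space $\Z/n$, which is the augmentation ideal of the group ring $\Z[\Z/n]$.

\begin{thm}[{Pham, Brieskorn, Milnor; see \cite{Bri} and \cite[\S\S4, 6, 9]{Mil}}]\label{thm:milnor}
Let $\Sigma\subset S^5$ be the link of the singularity $x^2+y^3+z^5=0$, which is the Poincar\'e homology sphere. Then $S^5\sm\nu\Sigma$ is the mapping torus of a diffeomorphism $\varphi\colon F\to F$, where $F$ is a compact, simply-connected $4$-manifold with boundary $\Sigma$ and intersection form $-E_8$, and $\varphi$ is the identity near $\Sigma$. There is an isomorphism
\[
H_2(F)\cong\widetilde H_0(\Z/2)\otimes\widetilde H_0(\Z/3)\otimes\widetilde H_0(\Z/5)
\]
under which $\varphi_*$ is the action of $(1,1,1)\in\Z/2\times\Z/3\times\Z/5$ by translation.
\end{thm}

\begin{thm}[Freedman, Freedman-Quinn]\label{thm:freedman}
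\leavevmode
\begin{enumerate}[(i)]
\item The Poincar\'e sphere bounds a compact, contractible topological $4$-manifold $\Delta$, and $\ks(\Delta,\Sigma)$ is the generator of $H^4(\Delta,\Sigma;\Z/2)$.
\item If $W$ is a $5$-dimensional $h$-cobordism with $\pi_1(W)\cong\Z$, then there is a homeomorphism $\partial_0W\times I\to W$ which is the identity on $\partial_0W\times\{0\}$ and on $\partial B\times I$.
\end{enumerate}
\end{thm}

The manifold $\Delta$ is given by \cite[Theorem 1.4$'$]{Fre}. Its invariant is non-zero because $F$ is smooth, while the $E_8$-manifold $F\cup_\Sigma\Delta$ has non-zero Kirby-Siebenmann invariant by Rochlin's theorem \cite[\S10.2]{FQ}. Part (ii) is \cite[Theorem 7.1A]{FQ}, as $\Z$ is a good group with trivial Whitehead group.

We will work with cobordisms which are smooth outside a copy of $S^1\times\Delta$, so that all general position arguments are smooth ones.

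\begin{dfn}
A cobordism $C$ is \emph{admissible} if it has the form $C=V\cup_{S^1\times\Sigma}(S^1\times\Delta)$, where
\begin{enumerate}[(i)]
\item $V\subset S^5$ is a compact, smooth, codimension zero submanifold with $\partial V=(S^1\times\Sigma)\sqcup\partial C$;
\item for $i=0,1$ the spaces $\partial_iC\subset V\subset C$ are connected with fundamental group $\Z$, and the inclusions induce isomorphisms on $\pi_1$.
\end{enumerate}
\end{dfn}

Choose a smooth closed $4$-ball in $\Int F$ near which $\varphi$ is the identity, and remove its interior to obtain $F_0$. Let $U\subset S^5$ be the mapping torus of $\varphi\vert_{F_0}$, and define
\[
Z:=U\cup_{S^1\times\Sigma}(S^1\times\Delta).
\]
This is a bundle over $S^1$ with fibre the punctured $E_8$-manifold $E:=F_0\cup_\Sigma\Delta$. Its boundary is $S^1\times S^3=\partial(B\times I)$, so $Z$ is a cobordism with both ends equal to $B$.

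\begin{lem}\label{lem:bundle}
The cobordism $Z$ is admissible, and $H_*(Z,\partial_0Z;\Lambda)\cong\big(\Lambda/(p)\big)[2]$ for some non-zero $p\in\Lambda$.
\end{lem}

\begin{proof}
The spaces $\partial_iZ\subset U\subset Z$ fibre compatibly over $S^1$, with simply-connected fibres $D^3\subset F_0\subset E$. Hence $Z$ is admissible. The universal cover of $Z$ is $\R\times E$, and that of $\partial_0Z$ is contractible. Therefore
\[
H_*(Z,\partial_0Z;\Lambda)\cong\widetilde H_*(E)\cong H_2(F)[2],
\]
with $t$ acting by $\varphi_*$.

The augmentation ideal of $\Z[\Z/n]$ is principal. By Theorem~\ref{thm:milnor}, $H_2(F)$ is thus a cyclic module over the group ring of $\Z/2\times\Z/3\times\Z/5$. The element $(1,1,1)$ generates this group, so $H_2(F)$ is a cyclic $\Lambda$-module. Let $p$ be the characteristic polynomial of $\varphi_*$, which is monic of degree $8$ with constant term $\pm1$. By the Cayley-Hamilton theorem there is a surjection $\Lambda/(p)\to H_2(F)$. Both sides are free abelian of rank $8$, so it is an isomorphism.
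\end{proof}

\subsection{Subtracting a handle}

\begin{lem}\label{lem:subtract}
Let $C$ be admissible and let $i\in\{0,1\}$. Suppose that $H_*(C,\partial_iC;\Lambda)\cong(\Lambda/J)[2]$ for an ideal $J\subset\Lambda$. Then there is an admissible cobordism $C'\subset C$ with $\partial_{1-i}C'=\partial_{1-i}C$, with $\partial_iC'\cong\partial_iC\#(S^2\times S^2)$ relative to the boundary, and with
\[
H_*(C',\partial_iC';\Lambda)\cong J[3].
\]
\end{lem}

\begin{proof}
Write $C=V\cup(S^1\times\Delta)$ and $Y:=\partial_iC$. Both arrows in
\[
\pi_2(V)\cong H_2(V;\Lambda)\to H_2(C;\Lambda)\to H_2(C,Y;\Lambda)
\]
are surjective. For the first, $H_2(C,V;\Lambda)=0$ by excision, since $H_*(\Delta,\Sigma)$ vanishes below degree $4$. For the second, $H_1(Y;\Lambda)=0$. So a generator of $H_2(C,Y;\Lambda)$ is represented by a $2$-sphere in $\Int V$. As $\dim V=5$, we can take the sphere to be smoothly embedded. Its normal bundle has rank $3$, and has $w_2=0$ because $V\subset S^5$, so it is trivial.

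Join a closed tubular neighbourhood of the sphere to a thin collar of $Y$ by a thickened arc in $V$. The result is a boundary connected-sum
\[
N=(Y\times I)\mathbin{\natural}(S^2\times D^3)\subset V.
\]
Let $C':=\ol{C\sm N}$ and $V':=\ol{V\sm N}$. Then $C'$ is a cobordism whose new end is $Y':=N\cap C'\cong Y\#(S^2\times S^2)$. The manifold $N$ is a collar on $Y$ with one trivially attached $2$-handle. Turned upside down, it is a collar on $Y'$ with one $3$-handle. Hence the inclusions $Y\subset N$, $Y'\subset N$, $V'\subset V$ and $C'\subset C$ all induce isomorphisms on $\pi_0$ and $\pi_1$, and $C'$ is admissible.

Finally, $N\simeq Y\vee S^2$, so $H_*(N,Y;\Lambda)\cong\Lambda[2]$. By the choice of sphere, the map $H_2(N,Y;\Lambda)\to H_2(C,Y;\Lambda)$ is a surjection $\Lambda\to\Lambda/J$, so its kernel is $J$. Excision and the exact sequence of the triple $(C,N,Y)$ now give $H_*(C',Y';\Lambda)\cong H_*(C,N;\Lambda)\cong J[3]$.
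\end{proof}

\subsection{Proof of Proposition~\ref{prop:model}}\label{sbs:proof}

We apply Lemma~\ref{lem:subtract} once at each end of $Z$.

\begin{proof}[Proof of Proposition~\ref{prop:model}]
First note that, for an admissible cobordism $C$ and $r\geq0$,
\begin{equation}\label{eq:duality}
H_*(C,\partial_iC;\Lambda)\cong\Lambda^r[3]\quad\Longrightarrow\quad H_*(C,\partial_{1-i}C;\Lambda)\cong\Lambda^r[2].
\end{equation}
Indeed, a non-negatively graded complex of free modules with free homology is chain homotopy equivalent to its homology. So $H^*(C,\partial_iC;\Lambda)\cong\Lambda^r[3]$, and \eqref{eq:duality} follows from Poincar\'e-Lefschetz duality.

By Lemma~\ref{lem:bundle} we can apply Lemma~\ref{lem:subtract} to $Z$, with $i=0$ and $J=(p)$. Since $(p)\cong\Lambda$, the resulting cobordism $Z'$ has $H_*(Z',\partial_0Z';\Lambda)\cong\Lambda[3]$. By \eqref{eq:duality} it has $H_*(Z',\partial_1Z';\Lambda)\cong\Lambda[2]$. We can therefore apply Lemma~\ref{lem:subtract} to $Z'$, with $i=1$ and $J=0$. This gives an admissible cobordism
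\[
W=V\cup(S^1\times\Delta)\subset Z
\]
with $H_*(W,\partial_1W;\Lambda)=0$, and hence also $H_*(W,\partial_0W;\Lambda)=0$ by \eqref{eq:duality}. The inclusions of the ends are isomorphisms on $\pi_1$, so $W$ is an $h$-cobordism by Whitehead's theorem.

Each end has been stabilised once, so we can identify both ends with $P$ by diffeomorphisms relative to the boundary. Let $\Psi\colon P\times I\to W$ be the homeomorphism given by Theorem~\ref{thm:freedman}(ii). Its restriction to $P\times\{1\}$ is a homeomorphism $h\colon P\to\partial_1W=P$ which fixes $\partial P$ pointwise. By construction $\Psi$ induces a homeomorphism $M_h\to W$ which is a diffeomorphism on the boundary. It remains to show that $\kappa(W)\neq0$.

The stable tangent microbundle of $S^1\times\Delta$ is pulled back from $\Delta$, together with its lift over the boundary. By Theorem~\ref{thm:freedman}(i), the Kirby-Siebenmann invariant of $S^1\times\Delta$ is thus the pullback of the generator of $H^4(\Delta,\Sigma;\Z/2)$, which is dual to $[S^1\times\{\pt\}]$. Since $V$ is smooth, Lemma~\ref{lem:gluing} gives
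\[
\kappa(W)=[S^1\times\{\pt\}]\in H_1(W;\Z/2).
\]
This class is non-zero, because the circle has degree one under the projection $W\subset Z\to S^1$.
\end{proof}

\end{document}
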